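# Extremal maps in best constants theory: noncompactness at the threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every closed manifold of dimension $n\ge3$ carries a smooth metric, not conformal to the round sphere, whose second sharp Sobolev inequality has a noncompact set of normalized extremal functions. This answers a question of Barbosa and Montenegro in the negative, for any number of components. For $n\ge6$ we find such a metric in every conformal class that is not locally conformally flat, and we show that noncompactness forces a curvature identity.

**Content**

1. Introduction, overview and main results
2. Miscellaneous and central tools
3. Compactness and noncompactness in high dimensions
4. The model manifold
5. Passing to an arbitrary manifold
6. Noncompactness in all dimensions

## 1. Introduction, overview and main results

The extremal functions of the sharp Sobolev inequality on the round sphere form a noncompact set, because the conformal group of the sphere is noncompact. For Yamabe minimizers this is the only source of noncompactness, by the work of Aubin [A2] and Schoen [S]. One may expect the same of the extremals in best constants theory. We show that this expectation is false. Precisely, we

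- $(\alpha.1)$ construct counterexamples on every closed manifold of dimension $n\ge3$;
- $(\alpha.2)$ construct them within prescribed conformal classes when $n\ge6$;
- $(\alpha.3)$ give a compactness criterion for $n\ge6$ that applies at the threshold.

**1.1 Sharp Riemannian Sobolev inequalities.** Throughout, manifolds are closed and connected, and metrics are smooth. We write $p=2^*=\frac{2n}{n-2}$, $c_n=\frac{n-2}{4(n-1)}$, $\Delta_g=\operatorname{div}_g\nabla$, and $S_g$ for the scalar curvature. Let $A_0(n)$ be the best constant in the Euclidean inequality $\|u\|_p^2\le A\|\nabla u\|_2^2$, found by Aubin [A1] and Talenti [T].

Let $\beta$ be a positive function on $(M,g)$. Hebey and Vaugon [HV1] proved that there is a least constant $B_0(n,\beta,g)$ such that, for all $u\in H^1(M)$,
$$\|u\|_p^2\le A_0(n)\int_M|\nabla u|^2\,dv_g+B_0(n,\beta,g)\int_M\beta u^2\,dv_g .\tag{1.1}$$
We denote by $E(\beta,g)$ the set of functions of unit $L^p$-norm that give equality. One always has $B_0(n,1,g)\ge v_g(M)^{-2/n}$ and, for $n\ge4$,
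$$B_0(n,\beta,g)\,\beta\ge c_nA_0(n)S_g .\tag{1.2}$$
We say that $(\beta,g)$ is *at the threshold* if equality holds in (1.2) at some point. See [DH1] for a general account.

**1.2 The compactness problem.** Away from the threshold, $E(\beta,g)$ is nonempty and compact when $n\ge4$. This is due to Djadli and Druet [DD] for $\beta\equiv1$, and to Hebey and Vaugon [HV2] in general. Vector versions were proved by Hebey [H] and by Barbosa and Montenegro [BM]. The stability theory of [NP] also assumes strict inequality in (1.2). In dimension three, the mass of a Green function plays the role of (1.2), see Druet [D].

Existence of extremals at the threshold is studied in [HV2, Ro]. Barbosa and Montenegro [BM, §1.5] asked whether compactness persists there when $n\ge4$ and the manifold is not conformal to the round sphere. They noted that this is open even for scalar functions.

Blow-up at the threshold is known for families of equations with varying coefficients [HV2, DH2, EPV, RV]. For a fixed smooth equation, Brendle [B] and Brendle and Marques [BrM] constructed noncompact sets of Yamabe metrics when $n\ge25$, but these are not minimizers. To our knowledge, no noncompact set $E(\beta,g)$ was known outside the round conformal class.

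**1.3 Main theorems.**

**Theorem 1.1** (Noncompactness). *Every closed manifold $M$ of dimension $n\ge3$ carries a smooth metric $g$, not conformal to the round sphere, such that*
$$B_0(n,1,g)=v_g(M)^{-2/n}=c_nA_0(n)\max_MS_g\quad\text{and}\quad E(1,g)\text{ is not compact in }L^p(M).\tag{1.3}$$
*On $\mathbb S^1\times\mathbb S^{n-1}$, the metric can be chosen conformal to a product of round metrics.*

**Theorem 1.2** (Conformal classes). *If $n\ge6$ and $(M,g)$ is not locally conformally flat, then some smooth metric conformal to $g$ satisfies (1.3).*

**Theorem 1.3** (Compactness). *Let $n\ge6$, let $\beta>0$ be smooth, and put $\varphi=A_0(n)^{-1}B_0(n,\beta,g)\beta-c_nS_g$. If $\Delta_g\varphi\ne\frac{c_n}{6}|\mathrm{Weyl}_g|^2$ at every zero of $\varphi$, then $E(\beta,g)$ is compact in $C^0(M)$. In particular, $E(1,g)$ is compact if $\Delta_gS_g+\frac16|\mathrm{Weyl}_g|^2\ne0$ at every maximum point of $S_g$.*

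The vector theory of [BM] replaces $|u|^p$ and $\beta u^2$ in (1.1) by $F(U)$ and $G(x,U)$. Here $U:M\to\mathbb R^k$, and $F,G$ are positive, continuous and homogeneous in $U$ of degrees $p$ and $2$.

**Corollary 1.4** (Extremal maps). *Let $g$ satisfy (1.3). For every $k\ge1$ and every $F$, with $G(x,U)=|U|^2$, the triple $(F,G,g)$ is at the threshold and its set of $F$-normalized extremal maps is not compact in $L^p$.*

Thus the question of [BM] has a negative answer even for a constant sequence of triples.

**1.4 Organization of the paper.** Section 2 contains the common tools. Theorems 1.2 and 1.3 are proved in Section 3, and Theorem 1.1 in Sections 4 to 6. Both constructions have four steps:

- $(\gamma.1)$ find a potential for which the inequality is marginal along a hypersurface or a circle;
- $(\gamma.2)$ perturb it so that the inequality fails in infinitely many disjoint small sets;
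- $(\gamma.3)$ raise it again in the $j$th set by an amount $\sigma_j$;
- $(\gamma.4)$ choose all the $\sigma_j$ at once, so that the inequality is exactly saturated in each set.

The use of potentials follows the critical functions of [HV2]. The expansion around a bubble goes back to [R, BE]. Accumulating small perturbations in one metric is an idea from [BeM, B]. The quantity in Theorem 1.3, and the mass at zeros of the potential, appear in [RV].

**1.5 Further remarks and open problems.** Our metrics are built from functions that vanish to infinite order, and we do not know whether real analytic examples exist. We also do not know whether the conformal class can be prescribed when $n\le5$, or when it is locally conformally flat.

## 2. Miscellaneous and central tools

Put $a=\frac{n-2}2$, $\kappa=A_0(n)^{-1}$, $\mathsf E=\kappa^{n/2}$ and $L_g=-\Delta_g+c_nS_g$. For a bounded function $\varphi$, called a *potential*, set
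$$P=L_g+\varphi,\qquad \|u\|^2=\int uPu,\qquad D_\varphi(u)=\|u\|^2-\kappa\|u\|_p^2 .$$

A function $u\in H^1$ is *normalized* if $u\ge0$ and $\int u^p=\mathsf E$. A *violator* of $\varphi$ is a normalized $u$ with $D_\varphi(u)<0$. If $\varphi$ has no violator, the normalized zeros of $D_\varphi$ are its *extremals*.

For a compact set $K$, let $\mathcal N(K)$ be the set of normalized $u$ with $\int_Ku^p\ge\frac34\mathsf E$. Fix $\epsilon_*>0$ such that a normalized $u$ lies in $\mathcal N(K)$ whenever $\|u-U\|_p\le\epsilon_*$ and $\int_KU^p\ge\frac78\mathsf E$.

If $\zeta_1^2+\zeta_2^2=1$, then
$$\|\zeta_1u\|^2+\|\zeta_2u\|^2=\|u\|^2+\int(|\nabla\zeta_1|^2+|\nabla\zeta_2|^2)u^2,\qquad \|u\|_p^2\le\|\zeta_1u\|_p^2+\|\zeta_2u\|_p^2.\tag{2.1}$$

**2.1 From potentials to metrics.**

**Lemma 2.1.** *Let $\varphi\ge0$ be smooth, with $\min\varphi=0$ and $\varphi\not\equiv0$. Suppose that $\varphi$ has no violator and that its set of extremals is not compact in $L^p$. Then some conformal metric satisfies (1.3), and $g$ is not conformal to the round sphere.*

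**Proof of Lemma 2.1.** An extremal $u_0$ is smooth and positive, and $Pu_0=u_0^{p-1}$. The metric $\tilde g=u_0^{p-2}g$ has volume $\mathsf E$, and $c_nS_{\tilde g}+\varphi u_0^{2-p}=1$. By conformal covariance,
$$D_\varphi(u_0v)=\int(|\nabla v|_{\tilde g}^2+v^2)\,dv_{\tilde g}-\kappa\|v\|^2_{L^p(\tilde g)} .$$
Hence $B_0(n,1,\tilde g)=\kappa^{-1}=\mathsf E^{-2/n}$ and $c_n\max S_{\tilde g}=1$. The map $u\mapsto u/u_0$ preserves extremals, which gives (1.3). Finally $D_0(u_0)<0$, which is impossible in the round conformal class. ∎

**2.2 Expansion around a bubble.** The standard bubble on $\mathbb R^n$ is $\mathcal U_\mu=(n(n-2))^{a/2}\mu^a(\mu^2+|x|^2)^{-a}$. It satisfies $-\Delta\mathcal U_\mu=\mathcal U_\mu^{p-1}$ and $\int\mathcal U_\mu^p=\mathsf E$.

A *family of bubbles* on $M$ is a $C^1$ family $U=U_z\ge0$, indexed by an $(n+1)$-manifold with a local frame $Z_0,\dots,Z_n$, such that $|Z_iU|\le C_0U$. When $P$ is coercive, we set
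$$f=U^{p-1},\qquad W=P^{-1}f,\qquad R=W-U,\qquad \Phi=\mathsf E-\int fW,$$
$$\tau=\Big|\int U^p-\mathsf E\Big|+\sum_i\Big|Z_i\int U^p\Big|,\qquad \mathrm{Err}=\int(U^{p-2}R^2+|R|^p)+\tau .$$

We shall meet two types of sequences of manifolds, potentials and bubbles. Both satisfy $\|v\|^2\ge\frac\kappa2\|v\|_p^2$ for all $v$.

- (T1) The bubble concentrates, and the metric and potential stay bounded near its center. After rescaling, $U$ and $Z_iU$ converge in $L^p$ to $\mathcal U_1$ and to its derivatives under dilations and translations.
- (T2) The manifolds and bubbles are those of Section 4, with $T\to\infty$ and $\varphi\ge0$.

Along such a sequence we eventually have, for all $v$ and with $c,C>0$ depending only on $n$,
$$(p-1+c)\int U^{p-2}v^2\le\|v\|^2+C\Big(\int fv\Big)^2+C\sum_i\Big(\int (Z_if)v\Big)^2.\tag{2.2}$$
On $\mathbb R^n$ this is the spectral gap of [R, BE]. To transfer it, apply it to $\zeta_1v$, where $\zeta_1=1$ on the bulk of the bubble. For (T1), take $\zeta_1$ supported in a shrinking ball, with $\|\nabla\zeta_1\|_n+\|\nabla\zeta_2\|_n\to0$. For (T2), take cutoffs on the circle with slope $O(1/T)$, and use that the cylinder is conformal to $\mathbb R^n\setminus\{0\}$. In both cases (2.1) gives $\|\zeta_1v\|\le(1+o(1))\|v\|$. By Hölder's inequality, the other terms change by $o(1)\|v\|^2$.

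**Lemma 2.2.** *(a) If $\Phi$ and $\tau$ are small, then $D_\varphi(W)\le\Phi+C(\Phi^2+\tau)$.*

*(b) Consider a sequence of type (T1) or (T2) with $\mathrm{Err}\to0$, and normalized functions $u$ with $D_\varphi(u)\le o(1)$. Suppose that $z$ is a critical point of $z\mapsto\int f_zu$ and that $\int f_zu\to\mathsf E$. Then $u=\alpha(W+v)$ with $\alpha\to1$ and $\|v\|\to0$, and eventually*
$$D_\varphi(u)\ge\alpha^2\big(\Phi-C\,\mathrm{Err}+c\|v\|^2\big).\tag{2.3}$$
*The constants depend only on $n$ and $C_0$.*

**Proof of Lemma 2.2.** We have $\|W\|^2=\mathsf E-\Phi$ and $\int fR=-\Phi+O(\tau)$. Convexity gives $\int W^p\ge\mathsf E-p\Phi-C\tau$. Since $\kappa\mathsf E^{2/p}=\mathsf E$, part (a) follows.

For (b), note that $|\Phi|\le C\,\mathrm{Err}^{1/2}\to0$. Put $\alpha=\int fu/\int fW$ and $v=u/\alpha-W$. Then $\alpha\to1$, $\int fv=0$, and $\|v\|^2=\alpha^{-2}\|u\|^2-\|W\|^2\to0$. Criticality gives
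$$\int(Z_if)v=-\int(Z_if)U-\int(Z_if)R=O(\mathrm{Err}^{1/2}).$$
For $\delta>0$ and real $x$ we have
$$|U+x|^p\le U^p+pU^{p-1}x+\tfrac{p(p-1)}2(1+\delta)U^{p-2}x^2+C_\delta|x|^p .$$
Take $x=R+v$, integrate, and use the concavity of $s\mapsto s^{2/p}$. This gives
$$\kappa\|W+v\|_p^2\le\mathsf E-2\Phi+(p-1)(1+\delta)^2\int U^{p-2}v^2+C_\delta(\mathrm{Err}+\|v\|^p).$$
Since $\|W+v\|^2=\mathsf E-\Phi+\|v\|^2$, (2.3) follows from (2.2) when $\delta$ is small. ∎

**2.3 Concentrated bubbles on a fixed manifold.** Put $w=\frac{c_n}6|\mathrm{Weyl}_g|^2$. By Lee and Parker [LP] (see also [RV, §3.2]), there are metrics $g_\xi=\Lambda_\xi^{p-2}g$, smooth in $\xi\in M$, with $\Lambda_\xi(\xi)=1$ and $\nabla\Lambda_\xi(\xi)=0$, such that in normal coordinates $x$ at $\xi$,
$$dv_{g_\xi}=(1+O(|x|^{2n}))\,dx,\qquad S_{g_\xi}=O(|x|^2),\qquad c_n\Delta S_{g_\xi}(\xi)=-w(\xi).$$
Let $r_\xi$ equal $|x|$ for $|x|\le r_0$, extended smoothly with $r_\xi\ge r_0$ elsewhere. For $z=(\xi,\mu)\in M\times(0,1]$, put $U_z=\Lambda_\xi\,\mathcal U_\mu(r_\xi)$, and use the frame $\mu\partial_\mu,\mu\partial_{\xi_i}$. Then $\tau=O(\mu^n)$.

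Let $\beta_i=\int_{|x|<r_0}|x|^i\mathcal U_\mu^2\,dx$. Then $\mu^{2a}\le C\beta_4\le C\beta_2$. As $\mu\to0$, we have $\beta_2=o(\beta_0)$ if $n\ge4$, and $\beta_4=o(\beta_2)$ if $n\ge6$.

For $n\ge4$, and uniformly for $\varphi$ bounded in $C^4$ with $P$ uniformly coercive,
$$\begin{gathered}\Phi=\varphi(\xi)\beta_0+\frac{\beta_2}{2n}(\Delta_g\varphi-w)(\xi)+O(|\varphi(\xi)|\beta_2+\beta_4),\\ \|R\|^2+\mathrm{Err}=O(|\varphi(\xi)|\beta_2+\beta_4).\end{gathered}\tag{2.4}$$
Indeed, $PU-f=\Lambda_\xi^{p-1}V\mathcal U_\mu+O(\mu^a)$, where $V=c_nS_{g_\xi}+\varphi\Lambda_\xi^{2-p}$. Since $R=-P^{-1}(PU-f)$, Hardy's inequality gives
$$\|R\|^2\le C\int|x|^2V^2\mathcal U_\mu^2+C\mu^{2a}.$$
Moreover, $\Phi=\int U(PU-f)-\|R\|^2+O(\mu^n)$. Expanding $V$ to third order proves (2.4), because the odd terms integrate to zero.

Suppose that $u_k$ is normalized, $u_k\rightharpoonup0$, and $D_{\varphi_k}(u_k)\le o(1)$ with $\varphi_k$ bounded. By concentration-compactness [L] and [A1, T], $u_k$ is within $o(1)$ in $L^p$ of a bubble with $\mu\to0$. Choose $z_k$ to maximize $\int f_zu_k$. This integral tends to zero as $\mu\to0$ with $k$ fixed, and also as $k\to\infty$ with $\mu$ bounded below. So the maximum exists, $\mu_k\to0$, and the maximum tends to $\mathsf E$. This is how $z$ is chosen whenever we apply Lemma 2.2(b).

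**Lemma 2.3.** *Let $\varphi$ be smooth and have no violator. Let $u_k$ be normalized and concentrate at $x_0$, with $D_\varphi(u_k)=o(\|u_k\|_2^2)$. If $n=3$, assume that $g$ is conformally flat near $x_0$. Then $\varphi(x_0)\le0$.*

**Proof of Lemma 2.3.** Suppose that $\varphi(x_0)>0$. If $n\ge4$, then (2.3) and (2.4) give $D_\varphi(u_k)\ge c(\beta_0+\|v\|^2)\ge c\|u_k\|_2^2$, a contradiction.

If $n=3$, we may take $g$ flat near $x_0$, and $\Lambda_\xi=1$. In Euclidean coordinates centered at $\xi$, Hadamard's expansion of the Green function of $P$ reads
$$G(x,x')=\frac1{4\pi|x-x'|}+m(\xi)+\ell_\xi\cdot(x+x')+\frac{\varphi(\xi)}{8\pi}|x-x'|+O(|x|^2+|x'|^2),$$
with $m$ continuous. Hence $|R|\le C\mu^{1/2}$, $\mathrm{Err}=O(\mu^2)$, and
$$\Phi=-c_1m(\xi)\mu-c_2\varphi(\xi)\mu^2+o(\mu^2),\qquad c_1,c_2>0$$
(compare [D, FKK]). Since there is no violator and $\varphi(x_0)>0$, Lemma 2.2(a) forces $m(x_0)<0$. Then (2.3) gives $D_\varphi(u_k)\ge c(\mu_k+\|v\|^2)\ge c\|u_k\|_2^2$, again a contradiction. ∎

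**2.4 A selection principle.**

**Proposition 2.4.** *Let $K_1,K_2,\dots$ be disjoint compact sets with nonempty interior. If $n=3$, assume that $g$ is conformally flat near each of them. Let $\varphi_\sigma$, $\sigma\in[0,1]^{\mathbb N}$, be smooth potentials depending continuously on $\sigma$ in $C^0(M)$. Assume that, for every $\sigma$:*

1. *each violator of $\varphi_\sigma$ lies in $\mathcal N(K_j)$ for some $j$ with $\sigma_j<1$;*
2. *if $\sigma_j=0$, then $\mathcal N(K_j)$ contains a violator;*
3. *if $\sigma_j>0$, then $\varphi_\sigma>0$ on $K_j$.*

*Then some $\varphi_\sigma$ has no violator and has an extremal in every $\mathcal N(K_j)$. Its set of extremals is not compact in $L^p$.*

**Proof of Proposition 2.4.** Put
$$I_j(\sigma)=\inf_{u\in\mathcal N(K_j)}\frac{D_{\varphi_\sigma}(u)}{\|u\|_2^2}.$$
This is finite by (1.1), and continuous in $\sigma$. The sets $\mathcal N(K_j)$ are disjoint. Hence $I_j\ge0$ when $\sigma_j=1$, and $I_j<0$ when $\sigma_j=0$.

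Consider the map of the Hilbert cube whose $j$th component is the point of $[0,1]$ nearest to $\sigma_j-I_j(\sigma)$. By Schauder's theorem it has a fixed point $\sigma$. There $\sigma_j>0$ and $I_j(\sigma)=0$ for all $j$. By condition 1, $\varphi=\varphi_\sigma$ has no violator.

Let $u_k$ be a minimizing sequence for $I_j$, with weak limit $u$. If $u=0$, the sequence concentrates at a point of $K_j$, contrary to condition 3 and Lemma 2.3. So $u\ne0$. Applying $D_\varphi\ge0$ to $u$ and to $u_k-u$ gives
$$\|u\|_p^2+\|u_k-u\|_p^2\le\mathsf E^{2/p}+o(1).$$
The Brezis–Lieb lemma gives $\|u\|_p^p+\|u_k-u\|_p^p\to\mathsf E$. Since $p>2$, it follows that $u_k\to u$ in $L^p$. So $u$ is an extremal in $\mathcal N(K_j)$.

The volumes of the $K_j$ tend to zero, so these extremals have no subsequence converging in $L^p$. ∎

## 3. Compactness and noncompactness in high dimensions

**Proof of Theorem 1.3.** The potential $\varphi$ has no violator. By Lemma 2.2(a) and (2.4), $\varphi\ge0$, and $\Delta_g\varphi\ge w$ at the zeros of $\varphi$.

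As in the last proof, a sequence of extremals with a nonzero weak limit converges in $L^p$. By standard regularity theory it then converges in $C^0$. If instead the weak limit is zero, (2.3) and (2.4) give
$$0\ge\varphi(\xi_k)(\beta_0-C\beta_2)+\frac{\beta_2}{2n}(\Delta_g\varphi-w)(\xi_k)-C\beta_4 .$$
At a limit point of $(\xi_k)$ we get $\varphi=0$ and $\Delta_g\varphi\le w$. Equality must hold there, contrary to the hypothesis. ∎

Now assume that $n\ge6$ and $w\not\equiv0$. Let $\Sigma$ be a small geodesic sphere contained in $\{w>0\}$. Let $t:M\to[-1,1]$ be smooth, equal to the signed distance near $\Sigma$, and nonzero off $\Sigma$. Put
$$\varphi_1=\tfrac12wt^2+\Lambda_0t^4 .$$
By (1.1) and Hölder's inequality near $\Sigma$, we can fix $\Lambda_0$ so large that $\|v\|^2\ge\frac{2\kappa}3\|v\|_p^2$ for this potential. Note that $\varphi_1\ge ct^2$ and $\Delta_g\varphi_1-w=O(|t|)$.

**Lemma 3.1.** *There are $\Lambda,\theta>0$ with the following property. Let $\eta\ge0$ with $\|\eta\|_{C^4}\le\theta$, and let $u$ be a violator of $\varphi_1+\Lambda t^4-\eta t^2$. Then there is $z=(\xi,\mu)$ with*
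$$\|u-U_z\|_p\le\epsilon_*\qquad\text{and}\qquad\beta_4(\mu)<\eta(\xi)\beta_2(\mu).$$

**Proof of Lemma 3.1.** Otherwise there are counterexamples $u_k$ with $\Lambda_k\to\infty$ and $\eta_k\to0$ in $C^4$. They are bounded in $H^1$ and $\int t^4u_k^2\to0$, so $u_k\rightharpoonup0$.

Apply Lemma 2.2(b) with $\varphi=\varphi_1-\eta_kt^2$. We have $\varphi\ge ct^2$ and $\Delta_g\varphi-w=-2\eta_k+O(|t|)$. Since $\beta_2^2\le\beta_0\beta_4$, the term $O(|t(\xi)|\beta_2)$ is absorbed by $\frac14\varphi(\xi)\beta_0+C\beta_4$. Thus
$$D_\varphi(u_k)\ge\alpha^2\big(\tfrac12\varphi(\xi)\beta_0-\eta_k(\xi)\beta_2-C\beta_4+c\|v\|^2\big).\tag{3.1}$$

For fixed $\Lambda$ and small $\delta$, put $q=\min(\Lambda t^4,\delta r_\xi^{-2})$. For large $k$, Hardy's inequality gives
$$\Lambda_k\int t^4u_k^2\ge\alpha^2\Big(\tfrac12\int qU^2-C\delta(\|R\|^2+\|v\|^2)\Big).$$
Fix $\delta$ so small that, using (2.4), the last term is absorbed in (3.1) at the cost of enlarging $C$.

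On a fixed fraction of each sphere $\{r_\xi=\rho\}$ with $\rho\le r_0$, we have $|t|\ge c\rho$. Hence, for large $\Lambda$ and then small $\mu$,
$$\int qU^2\ge c\Lambda\int_{|x|<c\Lambda^{-1/6}}|x|^4\mathcal U_\mu^2\ge c\,\Lambda^{1-(8-n)_+/6}\beta_4 .$$
The exponent of $\Lambda$ is positive. Taking $\Lambda$ large, we obtain
$$0>D_{\varphi+\Lambda_kt^4}(u_k)\ge\alpha^2(\beta_4-\eta_k(\xi)\beta_2).$$
Also $\|u_k-U_{z_k}\|_p\to0$. So $u_k$ is not a counterexample for large $k$. ∎

**Proof of Theorem 1.2.** Choose disjoint balls $B(\xi_j,3r_j)$ with $\xi_j\in\Sigma$, converging to a point $\xi_\infty$ that lies outside all of them. Put $K_j=\overline B(\xi_j,2r_j)$. Choose smooth functions $\chi_j,\zeta_j$ with values in $[0,1]$ such that:

- $\chi_j=1$ on $K_j$, and $\chi_j$ is supported in $B(\xi_j,3r_j)$;
- $\zeta_j(\xi_j)=1$, and $\zeta_j$ is supported in $B(\xi_j,r_j)$.

Set
$$\varphi_\sigma=\varphi_1+\Lambda t^4+\sum_j\eta_j(\sigma_j\chi_j-\zeta_jt^2).$$
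We take $\eta_j>0$ so small that the following hold.

- The series converges in $C^\infty$, uniformly in $\sigma$.
- We have $\sum\eta_j\|\zeta_j\|_{C^4}\le\theta$ and $\sum\eta_j\zeta_jt^2\le\varphi_1$.
- If $\xi\in B(\xi_j,r_j)$ and $\beta_4(\mu)<\eta_j\beta_2(\mu)$, then $\int_{K_j}U_z^p\ge\frac78\mathsf E$.

The last requirement can be met because $\beta_4/\beta_2$ is bounded below when $\mu$ is bounded below.

We check the conditions of Proposition 2.4. The terms with $\sigma_j=1$ are nonnegative. So condition 1 follows from Lemma 3.1 with $\eta=\sum_{\sigma_j<1}\eta_j\zeta_j$.

If $\sigma_j=0$, then $\varphi_\sigma(\xi_j)=0$ and $(\Delta_g\varphi_\sigma-w)(\xi_j)=-2\eta_j$. By (2.4) and Lemma 2.2(a), a multiple of $W_{(\xi_j,\mu)}$ is a violator in $\mathcal N(K_j)$ for small $\mu$. This is condition 2.

Condition 3 is clear. Since $\varphi_\sigma\ge0$ and $\varphi_\sigma(\xi_\infty)=0$, Lemma 2.1 completes the proof. ∎

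## 4. The model manifold

In the rest of the paper $n\ge3$, and the mass of the Green function takes the place of the Weyl tensor.

**4.1 Bubbles and masses.** Let $\mathbb T=\mathbb R/T\mathbb Z$, and give $M_T=\mathbb T\times\mathbb S^{n-1}$ the product metric. Then $L_g=-\Delta+a^2$. Points are written $(s,\omega)$. Put
$$\varepsilon=e^{-aT},\qquad \mathbf e=(0,\dots,0,1),\qquad t=\operatorname{dist}(\omega,\mathbf e),\qquad x_y=(y,\mathbf e),\qquad d_y=\min(1,\operatorname{dist}(\cdot,x_y)).$$
For $1\le i\le n-1$, let $\partial_i$ be the derivative in the direction of $\omega_i$ at $\omega=\mathbf e$.

For $z=(y,b)$ with $b\in\mathbb R^n$ and $|b|\le1$, define on the cylinder $\mathbb R\times\mathbb S^{n-1}$
$$\varrho^2=\cosh(s-y)-b\cdot\omega,\qquad V_z=\gamma\varrho^{-2a}.$$
The constant $\gamma$ is chosen so that, when $|b|=1$, $V_z$ is the Green function of $L_g$ with pole $(y,b)$. Put
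$$\mu^2=1-|b|^2,\qquad\lambda^2=1-b\cdot\mathbf e=\tfrac12(\mu^2+|b-\mathbf e|^2).$$
For $|b|<1$, the Euclidean bubbles become $\mathcal U_z=\nu V_z$, where $\nu$ is a dimensional constant times $\mu^a$. The parameter $z$ is the point $\mu^{-1}(\cosh y,\sinh y,b)$ of hyperbolic space. In an orthonormal frame, $|Z_i\mathcal U_z|\le a\,\mathcal U_z$.

A bar denotes the sum over all translates by $T\mathbb Z$. Our bubbles on $M_T$ are defined by
$$f_z=\overline{\mathcal U_z^{p-1}},\qquad U_z=f_z^{1/(p-1)},\qquad\text{so that}\qquad L_g^{-1}f_z=\nu\bar V_z .$$
Write $V_y=V_{(y,\mathbf e)}$ and $V_{y,i}=\partial_{b_i}V_{(y,b)}|_{b=\mathbf e}$. If $L_gF$ is bounded on $M_T$, then
$$\int\bar V_yL_gF=F(x_y),\qquad\int\bar V_{y,i}L_gF=\partial_iF(x_y)\quad(i<n).\tag{4.1}$$

Let $0\le\phi\le C\varepsilon d_y^{2n}$, and let $G$ be the Green function of $P=L_g+\phi$. Then
$$G_y:=G(x_y,\cdot)=\bar V_y-P^{-1}(\phi\bar V_y)>0,\qquad\|P^{-1}(\phi\bar V_y)\|_{C^1}\le C\varepsilon .$$
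Define $m_0=(G_y-V_y)(x_y)$ and $m_i=\partial_i(G_y-V_y)(x_y)$. By (4.1),
$$m_0=I_T-\int\phi G_y\bar V_y,\qquad m_i=-\int\phi G_y\bar V_{y,i},\qquad I_T=\gamma\sum_{k\ne0}(\cosh kT-1)^{-a}.\tag{4.2}$$

For $\phi=A\varepsilon(1-\omega\cdot\mathbf e)^n$ with $A$ bounded, this gives $m_0=\varepsilon(c'-Ac''+o(1))$ as $T\to\infty$, with $c',c''>0$. Hence there are numbers $A_T\to c'/c''$ such that
$$\varphi_0=A_T\,\varepsilon(1-\omega\cdot\mathbf e)^n$$
has $m_0=0$. By symmetry, $m_0=m_1=\dots=m_{n-1}=0$ for $\varphi_0$ at every $y$.

We call $\phi$ *$\theta$-admissible at $y$* if
$$\phi\ge(1-\theta)\varphi_0\qquad\text{and}\qquad|\phi-\varphi_0|\le\theta\varepsilon d_y^{2n}.$$

**4.2 The main estimate.**

**Lemma 4.1.** *There are $\theta_0,c>0$, depending only on $n$, such that the following holds for large $T$. Let $\phi$ be $\theta_0$-admissible at $y$, and let $z=(y,b)$. Put $\Xi=\bar V_z-\bar V_y$ and $J=\int\phi\,\Xi^2$. Then:*

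*(a)* $\ \Phi\ge\nu^2\big(-m_0-2\sum_{i=1}^{n-1}m_ib_i+c\varepsilon\lambda^2+\frac12J\big)$;

*(b)* $\ \int U^{p-2}(R-\nu m_0)^2+\int|R|^p+\tau\le\delta_T\,\nu^2(\varepsilon\lambda^2+J)$, *where $\delta_T\to0$ as $T\to\infty$;*

*(c)* $\ \Phi/\nu^2\to-m_0$ *as $b\to\mathbf e$ along the radius.*

**Proof of Lemma 4.1.** We have $W=\nu(\bar V_z-P^{-1}(\phi\bar V_z))$. Therefore
$$\Phi=\nu^2\big(Q(\bar V_z)-I(b)\big),$$
where
$$Q(F)=\int\phi F^2-\int\phi F\,P^{-1}(\phi F),\qquad \nu^2I(b)=\sum_{k\ne0}\int\mathcal U_z^{p-1}\mathcal U_{(y+kT,b)}.$$

The two parameters in the $k$th term are at hyperbolic distance $d$, with $\cosh d=1+(\cosh kT-1)/\mu^2$. Computed on $\mathbb S^n$, that term is a constant times
$$\int_{\mathbb S^n}(\cosh d-x_1\sinh d)^{-a}=C(\cosh d)^{-a}\big(1+O(1/\cosh d)\big).$$
Letting $\mu\to0$ identifies the constant, and we get $I(b)=I_T+O(\varepsilon e^{-T}\mu^2)$. Expanding $Q$ around $\bar V_y$ and using (4.2),
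$$\Phi=\nu^2\Big(-m_0+2\int\phi G_y\Xi+Q(\Xi)+O(\varepsilon e^{-T}\lambda^2)\Big).\tag{4.3}$$
Part (c) follows by dominated convergence, since $V_z\le CV_y$ along the radius.

Since $P\ge a^2$ and $\phi=O(\varepsilon)$, we have $Q(\Xi)\ge\frac12J$. The function $V_z$ is convex in $b$, so
$$\Xi\ge\sum_{i<n}b_i\bar V_{y,i}-\lambda^2\bar V_{y,n}.$$
As $\phi G_y\ge0$, part (a) follows once we show that $-\int\phi G_y\bar V_{y,n}\ge c\varepsilon$. Up to an error $(O(\theta_0)+o(1))\varepsilon$, this integral is a positive constant times
$$\varepsilon\int_{\mathbb R\times\mathbb S^{n-1}}(-\omega_n)\,\frac{(1-\omega_n)^n}{(\cosh s-\omega_n)^{n-1}}\,ds\,d\omega .$$
The fraction is strictly decreasing in $\omega_n$, so the last integral is positive. This proves (a).

For (b), take $y=0$ and work on $|s|\le T/2$. There $U\le C\mathcal U_z$, and $\mathcal U_z^{p-2}$ is a constant times $\mu^2\varrho^{-4}$. By concavity,
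$$0\le U-\mathcal U_z\le C\,\mathcal U_z^{2-p}\sum_{k\ne0}\mathcal U_{(kT,b)}^{p-1}\le C\nu\varrho^4e^{-(a+2)(T-|s|)}.\tag{4.4}$$
Write $R=\nu(R_1-R_2)$, where
$$R_1=(\bar V_z-V_z)-P^{-1}(\phi\bar V_y)-\nu^{-1}(U-\mathcal U_z),\qquad R_2=P^{-1}(\phi\,\Xi).$$
We have $\|R_2\|_p^2\le C\varepsilon J$ and $\nu^2J\le C\varepsilon$. So $R_2$ contributes $O(\varepsilon\nu^2J)$ to (b).

Everywhere, $|R_1|+|m_0|\le C\varepsilon e^{a|s|}$. On $|s|\le1$, the sum of the first two terms of $R_1$ is $C\varepsilon$-Lipschitz in $(x,b)$, and it equals $m_0$ at $(x_y,\mathbf e)$. Since $d_y\le C(\varrho+\lambda)$, we get $|R_1-m_0|\le C\varepsilon(\varrho+\lambda)$ there. Consequently
$$\int U^{p-2}(R_1-m_0)^2\le C\varepsilon^2\lambda^2+C\varepsilon^2\mu^2\int_1^{T/2}e^{(2a-2)s}ds=o(\varepsilon)\lambda^2,$$
$$\int|\nu R_1|^p\le C\mu^ne^{-nT/2}\le C\varepsilon e^{-T}\nu^2\lambda^2 .$$

Finally, $\int_{M_T}U^p-\mathsf E=\int(U-\mathcal U_z)\mathcal U_z^{p-1}$, the last integral being over the cylinder. A constant times this quantity also bounds $|Z_i\int U^p|$, because $\int\mathcal U_z\,Z_i(\mathcal U_z^{p-1})=0$. By (4.4) it is $O(\mu^ne^{-nT/2})$. ∎

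**Corollary 4.2.** *Fix $T$ large. Let $\theta_k\to0$, and let $u_k$ be a violator of $(1-\theta_k)\varphi_0$ on $M_T$. Then $D_{(1-\theta_k)\varphi_0}(u_k)\to0$, and $\|u_k-U_{z_k}\|_p\to0$ for parameters with $\lambda_k\to0$.*

**Proof of Corollary 4.2.** First let $T\to\infty$. By (2.1), the bound $\|v\|^2\ge\frac\kappa2\|v\|_p^2$ holds for large $T$. A violator $u$ of a nonnegative potential is bounded in $H^1$, so it has energy $O(1/T)$ on some slab of unit length. Cutting $u$ off there gives a minimizing sequence for the Sobolev inequality on the cylinder. By [L], this sequence is close to bubbles, so $\max_z\int f_zu\to\mathsf E$. Lemma 2.2(b) therefore applies at a maximizing $z$, uniformly for large $T$.

Now fix $T$ so large that $\delta_T$ is negligible compared with the constants in (2.3) and Lemma 4.1(a), which depend only on $n$. For $(1-\theta)\varphi_0$ we have $|m_0|\le C\theta$, and $m_i=0$ for $i\ge1$. Lemma 4.1 and (2.3) give
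$$0>D_{(1-\theta)\varphi_0}(u)\ge\alpha^2\big(\nu^2(c\varepsilon\lambda^2+\tfrac14J-C\theta)+c\|v\|^2\big).$$
So $\lambda$, $J$, $\|v\|$ and the deficit tend to zero with $\theta$. By Lemma 4.1(b), so does $\|R\|_p$, and then $\alpha\to1$ by normalization. ∎

From now on $T$ is fixed, and constants may depend on it.

## 5. Passing to an arbitrary manifold

Let $\Omega_r=\{t<\pi-r\}\subset M_T$ and $\Omega'=\{t<1\}$. The closure of $\Omega_r$ is diffeomorphic to $\mathbb S^1\times D^{n-1}$, so it embeds in any $n$-manifold $M$. For small $r$, fix such an embedding and extend the product metric to $M$.

Choose smooth functions on $M$ with values in $[0,1]$ as follows:

- $\vartheta=0$ on $\Omega_{3r}$, and $\vartheta=1$ off $\Omega_{2r}$;
- $\zeta_1^2+\zeta_2^2=1$, with $\zeta_1=1$ on $\Omega_{2r}$ and $\zeta_1$ supported in $\Omega_r$.

To a potential $0\le\phi\le1$ on $M_T$ we associate the potential $\hat\phi=(1-\vartheta)\phi+\Lambda\vartheta$ on $M$. By (1.1) and (2.1), we can choose $\Lambda=\Lambda(r)$ so large that $c_nS_g+\hat\phi\ge a^2$ and
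$$\|u\|^2_{M,\hat\phi}\ge\|\zeta_1u\|^2_{M_T,\phi}+\kappa\|\zeta_2u\|_p^2 .\tag{5.1}$$
In particular $\|u\|^2\ge\frac\kappa2\|u\|_p^2$ on $M$.

Hats denote objects on $M$. The masses $\hat m_i$ are defined from $\hat G$ as before. With $K=\hat G-G$ and $\partial_0$ the identity, we have $\hat m_i=m_i+\partial_iK(x_y,x_y)$.

For the last assertion of Theorem 1.1 we keep $M=M_T$ and $\hat\phi=\phi$. Then $K=0$, and everything below remains true.

**Lemma 5.1.** *Fix $r_1>0$. As $r\to0$, uniformly in $\phi$:*

- *$K$, its first derivatives and its mixed second derivatives tend to zero on $\Omega_{r_1}\times\Omega_{r_1}$;*
- *for $x\in\Omega_{r_1}$, we have $\hat G(x,\cdot)=\zeta G(x,\cdot)+Y_x$, where $\zeta$ is a cutoff and $\|Y_x\|_p\to0$ uniformly.*

*For $\phi=\varphi_0$, the convergence of $K$ holds in $C^\infty$.*

**Proof of Lemma 5.1.** The circle $\{t=\pi\}$ has codimension at least two. So there is a cutoff $\zeta$, supported in $\Omega_{3r}$ and equal to $1$ on $\Omega_{\sqrt r}$, with $\|\nabla\zeta\|_2\to0$. We have $\hat PY_x=2\nabla\zeta\cdot\nabla G+G\Delta\zeta$, and hence
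$$\|Y_x\|^2=\int\nabla\zeta\cdot(Y_x\nabla G-G\nabla Y_x)\le C\|\nabla\zeta\|_2\|Y_x\|.$$
This holds uniformly for $x\in\Omega_{r_1/2}$. There $K(x,\cdot)=Y_x$, and $PK=0$ in each variable. Interior estimates finish the proof. ∎

Let $\chi$ be a cutoff supported in $\Omega_{r_1}$ and equal to $1$ on $\Omega_{2r_1}$. On $M$ we use the bubbles given by $\hat f_z=\chi f_z$, with $\lambda\le\frac12$.

**Lemma 5.2.** *If $r_1$ is small, and then $r$ is small, Lemma 4.1 holds for the hatted objects, with $c$ halved and $\delta_T$ multiplied by a constant depending only on $n$. Moreover, $\hat W\ge c\nu$ on $\Omega'$.*

**Proof of Lemma 5.2.** We first note that
$$\int d_y^{2n}\Big|\Xi-\sum_{i<n}b_i\bar V_{y,i}\Big|\le C\lambda^2 .$$
Indeed, where $d_y\ge C\lambda$ we have $|(b-\mathbf e)\cdot\omega|\le C\lambda d_y$, and Taylor's formula bounds the integrand by $C\lambda^2d_y^n$. On the remaining set the weight is $O(\lambda^{2n})$, and each term is bounded in $L^1$.

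If $Ph=0$ in $\Omega_{r_1}$, then $|L_g(\chi h)|\le C\|h\|_{C^1}d_y^{2n}$. Since $\int\chi f_zh=\nu\int\bar V_zL_g(\chi h)$, (4.1) gives
$$\int\chi f_zh=\nu\Big(h(x_y)+\sum_{i<n}b_i\partial_ih(x_y)+O(\lambda^2\|h\|_{C^1})\Big).\tag{5.2}$$

Below, $o(1)$ denotes a quantity that is as small as we wish if $r_1$, and then $r$, is small. On $M_T\setminus\Omega_{2r_1}$, which has volume $o(1)$, we have $f\le C\mu^{a+2}$ and $U+W\le C\mu^a$. So replacing $f$ by $\chi f$ changes $\Phi$ and $\tau$ by $o(1)\mu^n$, and changes $W$ uniformly by $o(1)\mu^{a+2}$. Recall that $\mu^n\le C\nu^2\lambda^2$.

Applying (5.2) to $K$ in each variable, we obtain
$$\hat\Phi=\Phi-\nu^2\Big(K(x_y,x_y)+2\sum_{i<n}b_i\partial_iK(x_y,x_y)\Big)+o(1)\nu^2\lambda^2 .$$
This gives (a) and (c).

Applying (5.2) in one variable gives, on $\Omega_{2r_1}$,
$$\hat R-\nu\hat m_0=R-\nu m_0+o(1)\nu(d_y+\lambda),\qquad\hat R=R+o(1)\nu .$$
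As before, $\int U^{p-2}(d_y+\lambda)^2\le C\lambda^2$. By Lemma 5.1, the integral of $\hat U^p+\hat W^p$ over $M\setminus\Omega_{2r_1}$ is $o(1)\mu^n$. This gives (b).

The last assertion holds because $\hat G\ge c$ on $\Omega_{r_1}\times\Omega_{r_1}$ and $\int\chi f\ge c\nu$. ∎

We now fix $r_1$.

**Proposition 5.3.** *There are $\theta,c,C>0$ such that the following holds for $r\le\theta$. To each violator $u$ of the potential on $M$ associated with $(1-\theta)\varphi_0$, one can attach $z=(y,b)$ with this property. If $\phi$ is $\theta$-admissible at $y$, $\hat m_1=\dots=\hat m_{n-1}=0$, and $D_{\hat\phi}(u)<0$, then $\|u-\hat U_z\|_p\le\epsilon_*$, $u=\alpha(\hat W+v)$, and*
$$D_{\hat\phi}(u)\ge\alpha^2\Big(\nu^2\big(c\lambda^2-C\max(\hat m_0,0)\big)+c\|v\|^2\Big).\tag{5.3}$$

**Proof of Proposition 5.3.** Let $z$ maximize $\int\hat f_zu$. It suffices to prove the conclusion eventually along any sequence with $\theta\to0$.

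Put $X=\|\zeta_1u\|_p^2$ and $X'=\|\zeta_2u\|_p^2$. By (5.1), with the deficit on the right computed on $M_T$,
$$0>D_{(1-\theta)\varphi_0}(\zeta_1u)+\kappa\big(X+X'-\|u\|_p^2\big).$$
The second term is nonnegative, so a multiple of $\zeta_1u$ is a violator on $M_T$. By Corollary 4.2, the first term is $o(X)$, and $\zeta_1u$ concentrates inside $\Omega'$, where $\zeta_2=0$. Hence
$$X+X'-o(X)\le\|u\|_p^2\le\big(X^{p/2}+(X'+o(X))^{p/2}\big)^{2/p}.$$
Since $p>2$, this forces $X'=o(X)$.

So $u$ is within $o(1)$ in $L^p$ of a bubble with $\lambda\to0$. As in Section 2.3, the maximizer has $\mu\to0$ and $\int\hat f_zu\to\mathsf E$. Near equality in Hölder's inequality then gives $\lambda\to0$ for the maximizer as well. Thus Lemma 2.2(b) applies, with type (T1).

Insert Lemma 5.2 into (2.3). The error is bounded by a constant times the left side of (b) plus $C\nu^2\hat m_0^2$. The first part is absorbed by our choice of $T$. Since $\hat m_0\to0$, we have $-\hat m_0-C\hat m_0^2\ge-2\max(\hat m_0,0)$. This proves (5.3). ∎

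## 6. Noncompactness in all dimensions

Changing the potential near one point alters the mass at every other point. We must therefore correct the mass along the whole circle $\{t=0\}$.

**6.1 Prescribing the mass.** Put $l=2n+2$ and $N=l-\frac74$, so that $N>2n$. Let $\mathcal Z$ be the space of functions in $C^{2l}(\mathbb T^2)$ whose derivatives up to order $2l$ vanish on the diagonal. Fix a cutoff $\chi_0(t)$ supported in $\Omega'$ and equal to $1$ for $t\le\frac12$.

**Lemma 6.1.** *Let $\theta$ be as in Proposition 5.3. If $r$ is small, there is a continuous map $(\eta,\Psi)\mapsto\psi$ from a neighborhood of $0$ in $C^l(\mathbb T)\times\mathcal Z$ to $C^0(M_T)$ with the following properties.*

- *The function $\psi$ is supported in $\Omega'$ and vanishes on $\{t=0\}$.*
- *If $\Psi\ge0$, then for every $y$ the potential*
$$\phi_y(s,\omega)=\varphi_0+\psi+\chi_0(t)\Psi(y,s)$$
*is $\theta$-admissible at $y$. Its masses at $y$ are $\hat m_0=\eta(y)$ and $\hat m_1=\dots=\hat m_{n-1}=0$.*
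- *If $\eta$ and $\Psi$ are smooth, then so is $\psi$.*

**Proof of Lemma 6.1.** *Step 1: a linear right inverse.* Let $G^0$ be the Green function of $L_g+\varphi_0$ on $M_T$. For $0\le i<n$, put $G^0_{y,i}=\partial_iG^0(x_y,\cdot)$, where $\partial_i$ acts on the pole. Put also $\omega_0=1$.

Fix a nonzero function $\chi_*\ge0$ in $C_c^\infty(1,2)$, and a small $\delta>0$. For $k\in\frac{2\pi}T\mathbb Z$, with $\langle k\rangle=1+|k|$, define
$$\rho_k=\chi_*(\langle k\rangle t/\delta),\qquad\gamma_{i,k}=\int\omega_i\rho_k\,G^0_{0,i}G^0_{0,0}\cos(ks).$$
Up to bounded terms, $G^0_{0,0}$ equals $V_0$, and $G^0_{0,i}$ equals $V_{0,i}$ for $i\ge1$. For small $t$, the integrals of $V_0^2$ and $\omega_iV_0V_{0,i}$ in $s$ are comparable to $t^{5-2n}$ and $\omega_i^2t^{3-2n}$. They are concentrated where $|s|=O(t)$. Since $|k|t\le2\delta$ on the support of $\rho_k$, the cosine is close to $1$ there. Hence, for small $\delta$,
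$$\gamma_{i,k}\ge c\langle k\rangle^{n-4}.$$

Let $\mathcal H=C^l(\mathbb T)\times C^{l-1}(\mathbb T)^{n-1}$. For $h=(h_0,\dots,h_{n-1})\in\mathcal H$, with Fourier coefficients $h_{i,k}$, put
$$\mathcal Th=\sum_{i,k}h_{i,k}\,e^{iks}\,\omega_i\rho_k/\gamma_{i,k}.$$
In this formula the $i$ in the exponent is the imaginary unit. The reflections in $s$ and in the $\omega_j$ show that
$$\int G^0_{y,i}\,(\mathcal Th)\,G^0_{y,0}=h_i(y).\tag{6.1}$$
At a given $t$, only frequencies with $\langle k\rangle$ comparable to $1/t$ contribute. Therefore
$$|\mathcal Th|\le Ct^N\sum_k\Big(|h_{0,k}|\langle k\rangle^{N+4-n}+\sum_{i\ge1}|h_{i,k}|\langle k\rangle^{N+3-n}\Big)\le Ct^N\|h\|_{\mathcal H},$$
because $N+4-n\le l-\frac34$. If $h$ is smooth, the series for $\mathcal Th$ converges in $C^\infty$.

*Step 2: the nonlinear equation.* On $\overline{\Omega'}\times\overline{\Omega'}$, write the Green function for $\hat\varphi_0$ as $\mathcal G=G^0+K$, and put $\mathcal G_{y,i}=\partial_i\mathcal G(x_y,\cdot)$. Let $\psi_y=\mathcal Th+\chi_0\Psi(y,\cdot)$. The masses of $\varphi_0$ vanish, so the Neumann series gives, for the potential $\varphi_0+\psi_y$,
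$$\hat m_i(y)=\partial_iK(x_y,x_y)-\sum_{j\ge0}(-1)^j\int\mathcal G_{y,i}\,\psi_y(\mathcal G\psi_y)^j\mathcal G_{y,0}.\tag{6.2}$$
We regard $K$ as a free small variable in $C^{2l}(\overline{\Omega'}\times\overline{\Omega'})$. We claim that (6.2) defines a smooth map from a neighborhood of $(h,\Psi,K)=0$ to $\mathcal H$.

For $j\le l$ and $i\ge1$ we have
$$|\partial_y^j\psi_y|\le C\|(h,\Psi)\|\,d_y^N,\qquad|\partial_y^jG^0_{y,0}|\le Cd_y^{2-n-j},\qquad|\partial_y^jG^0_{y,i}|\le Cd_y^{1-n-j}.$$
Since $N=l-\frac74=2n+\frac14$, it follows that:

- $y\mapsto\psi_y\mathcal G_{y,0}$ is of class $C^l$ with values in $L^1$;
- $y\mapsto\psi_y\mathcal G_{y,i}$ is of class $C^{l-1}$ with values in $L^1$;
- both are of class $C^{n+1}$ with values in $L^\infty$.

Differentiate a term of (6.2) with $j\ge1$ at most $l=2n+2$ times, or at most $l-1$ times if $i\ge1$. One of its two ends receives at most $n+1$ derivatives. The operator $\mathcal G$ is bounded on $L^1$ and on $L^\infty$. So Leibniz's rule bounds this term by $(j+2)^l\big(C\|(h,\Psi)\|\big)^{j+1}$.

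The parts of the term $j=0$ that contain $K$ are bounded in the same way. The remaining parts are (6.1) and $\int G^0_{y,i}\chi_0\Psi G^0_{y,0}$. The latter is bounded in $C^l$, because $\Psi$ vanishes to order $2l$ on the diagonal. Thus (6.2) is a convergent series of bounded multilinear maps, and the claim follows.

By (6.1), the derivative in $h$ at the origin is minus the identity. The implicit function theorem gives a smooth, locally unique solution $h=\mathcal S(\eta,\Psi,K)$ of $(\hat m_0,\dots,\hat m_{n-1})=(\eta,0,\dots,0)$, with $\mathcal S(0)=0$. By Lemma 5.1, the actual kernel $K$ is as small as we wish when $r$ is small. Put $\psi=\mathcal Th$. Admissibility follows from $|\psi|\le Ct^N\|h\|_{\mathcal H}$, $\varphi_0\ge ct^{2n}$ and $|\Psi(y,s)|\le C\|\Psi\|d_y^{2l}$.

*Step 3: smoothness.* Translations of $\mathbb T$ act isometrically on all these spaces and preserve (6.2). By uniqueness they commute with $\mathcal S$. If $\eta,\Psi,K$ are smooth, their translates form a smooth curve in the data space. The translates of $h$ then form a smooth curve in $\mathcal H$. Hence $h$, and therefore $\psi$, is smooth. ∎

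**6.2 Proof of Theorem 1.1.** Fix $r$ as in Lemma 6.1 and Proposition 5.3. Choose closed intervals $J_j\subset\mathbb T$ converging to a point $y_\infty$. Choose smooth functions $\chi_j,\zeta_j$ on $\mathbb T$, with values in $[0,1]$, such that:

- $\chi_j=1$ on $J_j$, and the supports of the $\chi_j$ are disjoint and avoid $y_\infty$;
- $\zeta_j$ is supported in the interior of $J_j$, and $\zeta_j(y_j)=1$ for some $y_j$.

Let $K_j=J_j\times\{t\le\frac12\}$. Put $\Theta(x)=e^{-1/x}$ for $x>0$ and $\Theta(x)=0$ for $x\le0$. For positive numbers $q_j$ and $\eta_j$, define
$$q_\sigma=\sum_j\sigma_jq_j\chi_j,\qquad\eta=\sum_j\eta_j\zeta_j,\qquad\Psi_\sigma(y,s)=\Theta\big(q_\sigma(s)-q_\sigma(y)\big).$$
We choose first the $q_j$, and then the $\eta_j$, so small that these series converge in $C^\infty$ and Lemma 6.1 applies to $(\eta,\Psi_\sigma)$ for all $\sigma$. Further smallness conditions appear below. Note that $\Psi_\sigma$ is smooth, nonnegative and flat on the diagonal, and that it depends continuously on $\sigma$ in $\mathcal Z$.

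Let $\psi_\sigma$ and $\phi_y$ be given by Lemma 6.1, and set
$$\varphi_\sigma=\varphi_0+\psi_\sigma+\chi_0(t)\,\Theta(q_\sigma(s)).$$
This potential is smooth. Since $\Theta$ is nondecreasing and $q_\sigma\ge0$, we have
$$\varphi_\sigma\ge\phi_y\ge(1-\theta)\varphi_0\quad\text{for every }y,\qquad\varphi_\sigma=\phi_y\quad\text{if }q_\sigma(y)=0 .$$
Moreover, if $y\in J_j$, then $\varphi_\sigma-\phi_y=\Theta(\sigma_jq_j)$ on $K_j$. We apply Proposition 2.4 to the potentials $\hat\varphi_\sigma$. The metric is conformally flat near each $K_j$.

*Condition 1.* Let $u$ be a violator of $\hat\varphi_\sigma$, and attach $z=(y,b)$ to it by Proposition 5.3. Then $u$ is also a violator of $\hat\phi_y$. So (5.3) gives $\lambda^2<C\eta(y)$. Thus $y\in\operatorname{supp}\zeta_j$ for some $j$, and $\lambda^2\le C\eta_j$. If $\eta_j$ is small enough, this implies $\int_{K_j}\hat U_z^p\ge\frac78\mathsf E$, and so $u\in\mathcal N(K_j)$.

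Suppose that $\sigma_j=1$. Using (5.3) and $\hat W\ge c\nu$ on $K_j$, we get
$$\alpha^{-2}D_{\hat\varphi_\sigma}(u)\ge-C\eta_j\nu^2+c\|v\|^2+\Theta(q_j)\big(c\nu^2|K_j|-C\|v\|^2\big).$$
This is nonnegative if $q_j$ is small and $\eta_j$ is a small multiple of $\Theta(q_j)|K_j|$. Hence $\sigma_j<1$.

*Condition 2.* If $\sigma_j=0$, then $\varphi_\sigma=\phi_{y_j}$, whose mass at $y_j$ is $\hat m_0=\eta_j>0$. Let $b\to\mathbf e$ along the radius. By Lemma 5.2, $\hat\Phi=-(\eta_j+o(1))\nu^2$, $\hat\tau=o(\nu^2)$ and $\|\hat R\|_p\to0$. By Lemma 2.2(a), a multiple of $\hat W_{(y_j,b)}$ is a violator in $\mathcal N(K_j)$.

*Condition 3.* On $K_j$ we have $\varphi_\sigma\ge\Theta(\sigma_jq_j)$, which is positive if $\sigma_j>0$.

Proposition 2.4 now gives a smooth potential $\hat\varphi_\sigma\ge0$ with no violator and with a noncompact set of extremals. It vanishes at $x_{y_\infty}$, but not identically. Lemma 2.1 yields the required metric. When $M=M_T$, this metric is conformal to the product metric. ∎

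**6.3 Proof of Corollary 1.4.** Let $M_F=F(t_0)$ be the maximum of $F$ on $\mathbb S^{k-1}$. By Minkowski's inequality,
$$\Big(\int F(U)\Big)^{2/p}\le M_F^{2/p}\sum_{i=1}^k\|u_i\|_p^2,$$
with equality for $U=t_0u$. As in [BM, Propositions 2.2 and 6.1], the two vector best constants are therefore $M_F^{2/p}A_0(n)$ and $M_F^{2/p}B_0(n,1,g)$. By (1.3), the threshold equality holds at the maximum points of $S_g$. The maps $M_F^{-1/p}t_0u$ with $u\in E(1,g)$ are $F$-normalized extremal maps, and they contain a sequence with no $L^p$-convergent subsequence. ∎
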